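\documentclass[prl,aps,12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Complete Restoration of a Wave Packet by Symmetry-Induced Tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time dynamics of an arbitrary wave packet, placed at a large
distance $n$ from the center of a mirror-symmetric Anderson chain, is
determined rigorously for any strength of disorder. The tunnelling phases
of different doublets are shown to become independent and uniform. The
best fidelity of transfer to the mirror position before the time $e^{2sn}$
converges to the weight of the states with Lyapunov exponent below $s$.
In particular, every packet is restored completely on an explicit time
scale. The sharp tolerance to a mismatch between the two halves, the
log-normal law of the splittings, and the exact coefficient of logarithmic
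transport across the mirror are also obtained.
\end{abstract}
\maketitle

In one dimension, uncorrelated disorder of any strength confines a wave
packet near its starting point. Diez, Izrailev, Krokhin and Rodriguez
[\onlinecite{Diez}] pointed out that mirror symmetry changes this picture.
The levels form doublets, and a packet launched at the site $n$ leaks to
the site $-n$. They described the process in a two-level approximation and
estimated the splitting as $\exp(-4n/l)$, where $l$ is the localization
length. In their simulation many doublets took part, and the mirror peak
stayed below $5\%$ of the initial one. This leaves open how much of a
packet can be recovered, when, and how exact the symmetry must be.

Similar doublets occur in the kicked rotor [\onlinecite{Cas}], where they
were recently found to cause logarithmic relaxation [\onlinecite{Heb}].
Symmetry also enhances transfer in locally symmetric chains
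[\onlinecite{Mor}] and stationary transmission through random slabs
[\onlinecite{Bor}]. The closest rigorous results are the following. For two
coupled copies of a strongly disordered lattice, Mavi and Schenker
[\onlinecite{Mavi}] constructed a sequence of single-doublet states that
tunnel, and bounded their tunnelling time from below. For even
quasiperiodic potentials, Liu and Wang [\onlinecite{Liu}] proved that the
time-averaged probability beyond the mirror is at least $1/4$ at a time
$C^n$, with $C$ given by a norm bound on the transfer matrices. For finite
symmetric graphs with a fixed vertex or edge and a generic potential,
Kempton, Lippner and Yau [\onlinecite{KLY}] proved that the transfer comes
arbitrarily close to perfect, with no bound on the time. Time bounds are
available when a large potential isolates one doublet
[\onlinecite{Shi}].

In this Letter we solve the many-doublet problem in the limit
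$n\to\infty$. We obtain the limit law of the whole wave function, the
optimal fidelity on every exponential time scale, and the threshold at
which asymmetry destroys the effect. The main new step is a proof that
different doublets tunnel with independent phases, although they all cross
the same disordered region.

We study the tight-binding Hamiltonian
\begin{equation}
\label{model}
(H\psi)(x)=\psi(x+1)+\psi(x-1)+V_x\psi(x),\qquad V_{-x}=V_x,
\end{equation}
on the sites $|x|\le N$, where $N=N(n)$ satisfies $2n\le N\le\infty$. The
energies $V_0,V_1,\dots$ are independent. Their common density $\rho$ is
bounded, compactly supported, and has at most finitely many
discontinuities. A box distribution of any width is an example. The
reflection $x\to-x$ is denoted by $R$ and the disorder average by $\E$.

To compare different $n$, we keep the surroundings of the packet fixed and
move the mirror away. Let $\mathcal H$ be an ordinary infinite Anderson
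chain with independent energies $v_y$ of density $\rho$. We put
$V_x=v_{x-n}$ for $x\ge2$ and draw $V_0,V_1$ independently of $v$. For
every $n$ this reproduces the ensemble (\ref{model}). Given a vector $f$ on
the reference chain, let $\hat f(x)=f(x-n)$ for $2\le x\le N$ and
$\hat f(x)=0$ elsewhere. We follow $\psi_t=e^{-itH}\hat f$, where $f$ is any
unit vector, possibly depending on $v$. The $\delta$-excitation of
Ref.~[\onlinecite{Diez}] is $f=|0\rangle$. The transferred probability and
the fidelity of the mirror image are
\begin{equation}
P(t)=\sum_{x<0}|\psi_t(x)|^2,\qquad F(t)=|\langle R\hat f|\psi_t\rangle| .
\end{equation}

Three classical facts about the chain without symmetry will be used. Here
and below, $C$ and $c$ are positive constants that may change from line to
line.

(I) On any interval, finite or infinite, the spectrum is almost surely
simple and pure point. The normalized eigenfunctions obey
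$\E\sum_\beta|\chi_\beta(x)\chi_\beta(y)|\le Ce^{-c|x-y|}$, uniformly in
the interval [\onlinecite{KS}].

(II) On $\ell$ sites, two levels lie within a distance $g$ of each other
with probability at most $C\ell^2g$. This is Minami's estimate
[\onlinecite{Min}], summed over $O(1/g)$ energy intervals.

(III) Fix $E$, and let $p$ solve the stationary equation with $p(0)=0$,
$p(1)=1$. As $\ell\to\infty$, the pair formed by $p(\ell-1)/p(\ell)$ and
$[\ln|p(\ell)|-\ell\gamma(E)]/\sqrt\ell$ converges in law to a pair of
independent variables. The first has no atoms. The second is $\sigma(E)Z$,
with $Z$ standard normal and $\sigma(E)>0$. The Lyapunov exponent
$\gamma(E)=1/l(E)$ is positive and H\"older continuous [\onlinecite{LeP}].

Let $\lambda_j$ and $u_j$ be the eigenvalues and real normalized
eigenfunctions of $\mathcal H$. Set $\gamma_j=\gamma(\lambda_j)$,
$f_j=\langle u_j|f\rangle$, $w_j=|f_j|^2$, and
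\begin{equation}
W(s)=\sum_{\gamma_j<s}w_j .
\end{equation}
The density of states is the measure
$\nu(B)=\E\sum_{\lambda_j\in B}u_j(0)^2$. We call $s>0$ {\it regular} if
$\nu\{\gamma=s\}=0$. This excludes at most countably many values.

Our two main results hold for every regular $s$ as $n\to\infty$. First, at
any nonrandom times $t_n$ with $(\ln t_n)/2n\to s$,
\begin{equation}
\label{law}
P(t_n)\longrightarrow\sum_{\gamma_j<s}w_j\sin^2\theta_j
\quad\mbox{in law},
\end{equation}
where the angles $\theta_j$ are uniform and independent of each other and
of $v$. Second,
\begin{equation}
\label{best}
\max_{0\le t\le e^{2sn}}F(t)\longrightarrow W(s),\qquad
\max_{0\le t\le e^{2sn}}P(t)\longrightarrow W(s)
\quad\mbox{in probability}.
\end{equation}
If $s$ exceeds the maximum of $\gamma$ on the spectrum, then $W(s)=1$. Thus
{\it every packet reappears at the mirror position with fidelity tending
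to one}, however many doublets it excites.

We begin the derivation with the eigenstates. Almost surely $u_j(0)\ne0$
for all $j$. Otherwise $\lambda_j$ would be a common eigenvalue of two
independent half-line operators. This has probability zero, because a given
energy is an eigenvalue of such an operator for at most one value of the
potential at its end site. It follows that no $\gamma_j$ equals a given
regular $s$. It also follows from (I) that each $u_j$ decays exponentially.

Let $M=\min(N,n^2)$ and $g=n^{-6}$. Let $h$ be the restriction of $H$ to
$2\le x\le M$, with eigenpairs $(e_\beta,\chi_\beta)$. It does not involve
$V_0$ or $V_1$. By (II) and the Borel--Cantelli lemma, almost surely all
level spacings of $h$ exceed $g$ for large $n$. The restriction of
$\hat u_j$ to $[2,M]$ solves $(h-\lambda_j)\psi=0$ up to an exponentially
small remainder. Hence $h$ has an eigenpair, which we label by $j$, such
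that
\begin{equation}
\label{local}
|e_j-\lambda_j|+\|\chi_j-\hat u_j\|=O(e^{-cn}),\qquad
0<a_j\equiv\chi_j(2)^2=O(e^{-cn}).
\end{equation}
This way of matching eigenfunctions follows Ref.~[\onlinecite{Mavi}]. In
estimates for a fixed doublet the constants may depend on $v$ and $j$, but
not on $n$, $t$, $V_0$ or $V_1$.

Each such eigenpair generates one doublet of the chain $|x|\le M$. Drop the
index $j$ and write
\[
\langle2|(h-E)^{-1}|2\rangle=\frac{a}{e-E}+m(E).
\]
An eigenfunction equals $-\psi(1)(h-E)^{-1}|2\rangle$ on $[2,M]$. It has
$\psi(0)=0$ if it is odd, and $\psi(0)=-2\psi(1)/(V_0-E)$ if it is even. The
equation at the site $1$ therefore becomes
\begin{equation}
\label{secular}
(E-e)D_\pm(E)=-a,\qquad D_-=V_1-E-m(E),\qquad D_+=D_--\frac{2}{V_0-E},
\end{equation}
where the sign is the parity. Put $X=V_1-e-m(e)$ and $Y=V_0-e$, so that
$D_-(e)=X$ and $D_+(e)=X-2/Y$. For fixed $v$, the inequalities
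\begin{equation}
\label{good}
|X|\ge g,\qquad |Y|\ge g,\qquad |X-2/Y|\ge g
\end{equation}
fail with probability $O(g)$. So they hold almost surely for large $n$.
Where the construction fails, the quantities below may be defined
arbitrarily.

On the interval $|E-e|\le g^4$ we have $|m|\le2/g$ and
$|D_\pm'|\le13/g^2$. The derivative of $(E-e)D_\pm(E)$ is thus
$D_\pm(e)+O(g^2)$, which has constant sign and modulus at least $g/2$. Since
$a\ll g^5$, Eq.~(\ref{secular}) has exactly one root $E_\pm$ of each parity
in this interval, and
\[
E_\pm-e=-\frac{a}{D_\pm(e)}\,[1+O(ag^{-4})].
\]
The point $e$ itself is not an eigenvalue. Indeed, projecting on $\chi$
would give $\psi(1)=0$, hence $\psi(0)=0$ and $\psi\equiv0$. Let
$\Delta=E_+-E_-$. Subtracting the two roots, with $|X|\le C/g$, and
differentiating Eq.~(\ref{secular}) implicitly, we get
\begin{equation}
\label{split}
\Delta=-\frac{2a\,[1+O(ag^{-7})]}{X(XY-2)},\qquad
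\frac{\partial\Delta}{\partial V_0}
=\frac{2a\,[1+O(ag^{-4})]}{(XY-2)^2}.
\end{equation}
In particular, $\ln|\Delta|=\ln a+O(\ln n)$.

To find the eigenfunctions, take $\psi(1)=(E_\pm-e)/\chi(2)$, which is
$O(\sqrt a/g)$. The pole of the resolvent then contributes exactly $\chi$.
The other terms and $\psi(0)$ are $O(\sqrt a/g^2)$. After normalization,
\begin{equation}
\label{states}
\Psi_\pm=(\chi\pm R\chi)/\sqrt2+O(\sqrt a/g^2).
\end{equation}
These states also serve when $N>M=n^2$. Since
$|e_\beta-E_\pm|\ge|e-E_\pm|$ for all $\beta$,
\begin{equation}
\label{long}
\|(H-E_\pm)\Psi_\pm\|=\sqrt2\,|\Psi_\pm(M)|
\le\frac{C}{\sqrt a}\sum_\beta|\chi_\beta(2)\chi_\beta(M)|=O(e^{-cn^2}).
\end{equation}
The sum is bounded by (I) and the Borel--Cantelli lemma. We also used
$a\ge e^{-Cn}$, which holds because the transfer matrices are bounded and
$\chi_j(n)\to u_j(0)\ne0$.

We now determine the size of the splittings. Define $\xi_j$ by
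\begin{equation}
\label{lognormal}
\ln|\Delta_j|=-2n\gamma_j-2\sqrt n\,\xi_j .
\end{equation}
We claim that, for every bounded Lipschitz function $\Phi$,
\begin{equation}
\label{clt}
\E\sum_ju_j(0)^2\,\Phi(\lambda_j,\xi_j)\longrightarrow
\int\nu(dE)\,\E\,\Phi(E,\sigma(E)Z).
\end{equation}
The splittings are thus asymptotically log-normal. Their leading exponent
is $2n/l(E)$, half of the estimate in Ref.~[\onlinecite{Diez}].

Fact (III) cannot be applied directly at $E=e_j$, because $e_j$ depends on
the potential. We avoid this by spectral averaging [\onlinecite{SW}]. Let
$p_E$ and $q_E$ be the solutions with $p_E(1)=q_E(M+1)=0$ and
$p_E(2)=q_E(M)=1$. Set
\[
S(E)=E-\frac{p_E(n-1)}{p_E(n)}-\frac{q_E(n+1)}{q_E(n)},\qquad
\xi(E)=\frac{\ln|p_E(n)|-n\gamma(E)}{\sqrt n}.
\]
Neither quantity depends on $V_n$. The energy $E$ is an eigenvalue of $h$
with $\chi(n)\ne0$ exactly when $V_n=S(E)$, and
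$\partial e_\beta/\partial V_n=\chi_\beta(n)^2$. Changing the integration
variable from $V_n$ to $e_\beta$ gives
\begin{equation}
\label{average}
\E\sum_\beta\chi_\beta(n)^2\,\Phi(e_\beta,\xi(e_\beta))
=\int dE\;\E\big[\rho(S(E))\,\Phi(E,\xi(E))\big].
\end{equation}
The integrand is bounded and vanishes outside a fixed interval. Apply (III)
to the two independent sides of the site $n$. The pair $(S(E),\xi(E))$
converges in law to an independent pair $(S_\infty(E),\sigma(E)Z)$, and
$S_\infty(E)$ has no atoms. The right side of Eq.~(\ref{average}) therefore
tends to $\int dE\,\E[\rho(S_\infty(E))]\,\E\,\Phi(E,\sigma(E)Z)$.

On the left side, $a_j=\chi_j(n)^2/p_{e_j}(n)^2$. Equations (\ref{local})
and (\ref{split}) and the H\"older continuity of $\gamma$ then give
$\xi(e_j)-\xi_j\to0$. Moreover, $\chi_j(n)^2\to u_j(0)^2$, and both
families of weights sum to one. So the left sides of Eqs.~(\ref{clt}) and
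(\ref{average}) differ by $o(1)$. Choosing $\Phi$ independent of $\xi$
identifies $\E[\rho(S_\infty(E))]\,dE$ with $\nu(dE)$. This proves
Eq.~(\ref{clt}).

Since $u_j(0)\ne0$, each $\xi_j$ is bounded in probability. Hence
\begin{equation}
\label{rate}
n^{-1}\ln a_j\to-2\gamma_j,\qquad n^{-1}\ln|\Delta_j|\to-2\gamma_j
\end{equation}
in probability. To prove convergence in law or in probability, it is enough
to prove it along some subsequence of any given subsequence. We may
therefore assume from now on that Eq.~(\ref{rate}) holds almost surely for
all $j$.

We turn to the dynamics. Omitting the terms $j>d$ from $f=\sum f_ju_j$
changes $\psi_t$ by at most $(\sum_{j>d}w_j)^{1/2}$, uniformly in $n$ and
$t$. So we may treat all sums over $j$ as finite and let $d\to\infty$ at the
end. Let $\bar E_j$ be the center of the $j$-th doublet, and put
$\varphi_j=\bar E_jt$ and $\theta_j=\Delta_jt/2$. Equations (\ref{local}),
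(\ref{states}) and (\ref{long}) give
\begin{equation}
\label{evolution}
\psi_t=\sum_jf_je^{-i\varphi_j}
\big[\cos\theta_j\,\hat u_j-i\sin\theta_j\,R\hat u_j\big]+o(1).
\end{equation}
The error is uniform for $t\le\exp(n^{3/2})$, and for all $t$ if
$N\le n^2$. Consequently
\begin{equation}
\label{PF}
P(t)=\sum_jw_j\sin^2\theta_j+o(1),\qquad
F(t)=\Big|\sum_jw_je^{-i\varphi_j}\sin\theta_j\Big|+o(1).
\end{equation}
Call a doublet {\it open} if $\gamma_j<s$ and {\it closed} if
$\gamma_j>s$. By Eq.~(\ref{rate}), closed doublets have $\theta_j\to0$ for
$t\le e^{2sn+o(n)}$. It remains to find the joint distribution of the other
phases.

The two energies $V_0$ and $V_1$ alone randomize the angles of any number
of open doublets. Precisely, fix $v$, and let $k_j$ be integers, not all
zero, attached to finitely many open doublets. If $(\ln|t_n|)/2n\to s$, then
\begin{equation}
\label{phases}
\iint\rho(V_0)\rho(V_1)\exp\Big(\frac{it_n}{2}\sum_jk_j\Delta_j\Big)
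\,dV_0\,dV_1\longrightarrow0 .
\end{equation}
To prove this, write $e_j+m_j(e_j)=\tan\alpha_j$ with $|\alpha_j|<\pi/2$,
and set
\[
L_j=V_1\cos\alpha_j-\sin\alpha_j,\qquad
A=\max_j|k_j|a_j\cos^2\alpha_j,\qquad
b_j=\frac{k_ja_j\cos^2\alpha_j}{A}.
\]
Since $\cos\alpha_j\ge cg$, Eq.~(\ref{rate}) shows that $\tau=t_nA$
diverges. The phase in Eq.~(\ref{phases}) is $\tau\Theta$, where
$\Theta=\sum k_j\Delta_j/2A$. By compactness we may assume that $\alpha_j$
and $b_j$ converge, and we keep the same letters for the limits. Then
$\max|b_j|=1$. As $X_j=L_j/\cos\alpha_j$ before the limit,
Eq.~(\ref{split}) leads to
\begin{equation}
\label{K}
\frac{\partial\Theta}{\partial V_0}\longrightarrow
K(V_0)=\sum_j\frac{b_j}{[L_j(V_0-\lambda_j)-2\cos\alpha_j]^2}.
\end{equation}

The $j$-th denominator vanishes at $z_j=\lambda_j+2\cos\alpha_j/L_j$. This
is a rational function of $V_1$ that tends to $\lambda_j$ as
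$V_1\to\infty$, also when $\cos\alpha_j=0$. The $\lambda_j$ are distinct.
Hence, for all but finitely many $V_1$, the $L_j$ are nonzero and the $z_j$
are distinct. The poles cannot cancel, and $K$ is a nonzero rational
function.

Fix such a $V_1$. Let $J$ be a compact interval that avoids the zeros of $K$
and the points $z_j,\lambda_j$. For large $n$ the inequalities (\ref{good})
hold for all $V_0\in J$, and the convergence (\ref{K}) is uniform there.
One integration by parts gives
\[
\int_Je^{i\tau\Theta}dV_0
=\int_J\frac{1}{i\tau K}\,\frac{\partial e^{i\tau\Theta}}{\partial V_0}
\,dV_0+o(1)=O(1/|\tau|)+o(1).
\]
Step functions built from such intervals approximate $\rho$ in $L^1$, so the
$V_0$ integral in Eq.~(\ref{phases}) tends to zero. Dominated convergence
in $V_1$ proves Eq.~(\ref{phases}). Thus all nontrivial Fourier
coefficients of the joint law of the open angles vanish in the limit.
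Together with Eq.~(\ref{PF}), this proves Eq.~(\ref{law}).

Restoring the shape of the packet requires the carrier phases $\varphi_j$
to line up as well. For this we need that, almost surely, there is no
relation
\begin{equation}
\label{relation}
k_1\lambda_1+\dots+k_d\lambda_d=0
\end{equation}
between distinct eigenvalues of $\mathcal H$ with nonzero integer
coefficients. Estimates on such combinations were studied in
Refs.~[\onlinecite{FKS,DHP}]. We give a direct proof of the qualitative
statement for the infinite chain, in two steps.

First, a relation (\ref{relation}) forces $\sum k_ju_j(y)^2=0$ at every
site $y$. Fix $y$, the integers, and all site energies except $v_y$.
Consider all tuples $(v_y,u_1,\dots,u_d)$ for which Eq.~(\ref{relation})
holds but this sum is nonzero. Any two of them satisfy
$(\lambda_j'-\lambda_j)\langle u_j'|u_j\rangle=(v_y'-v_y)u_j'(y)u_j(y)$.
If they are close in norm, we can divide by the overlaps and obtain
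\[
0=(v_y'-v_y)\sum_jk_j\frac{u_j'(y)u_j(y)}{\langle u_j'|u_j\rangle},
\]
with a nonzero sum. So $v_y$ is locally constant on a separable set of
tuples. It takes only countably many values, and these have probability
zero. A countable union over $y$ and the integers completes the first step.

Second, $\sum k_ju_j^2$ cannot vanish identically. Choose $\bar v$ in the
support of $\rho$ so that the numbers $(\lambda_j-\bar v)^2$ are distinct
and differ from $0$ and $4$. Only finitely many choices are excluded.
Almost surely, for all points $\bar v$ of the support at once, the chain
contains a sequence of blocks of $2d+1$ sites on which the potential tends
to $\bar v$. Normalize $(u_1,\dots,u_d)$ on each block by a common factor
and take a convergent subsequence. The limits, not all zero, have the form
$A_j\omega_j^y+B_j\omega_j^{-y}$ with
$\omega_j+\omega_j^{-1}=\lambda_j-\bar v$. On $2d+1$ consecutive sites they
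satisfy
\[
\sum_jk_j\big(A_j^2\omega_j^{2y}+2A_jB_j+B_j^2\omega_j^{-2y}\big)=0 .
\]
By the choice of $\bar v$, the $2d+1$ numbers $1,\omega_j^{\pm2}$ are
distinct. Their Vandermonde determinant is nonzero, so all $A_j$ and $B_j$
vanish. This contradiction excludes Eq.~(\ref{relation}).

Now fix the sample and let $t$ run over $[0,T]$, with $T=e^{2sn}$. Consider
a frequency $\Omega=\sum k_j'\bar E_j+\sum k_j\Delta_j/2$ with integer
coefficients, not all zero, the second sum being over open doublets. The
time average of $e^{i\Omega t}$ tends to zero in probability. If some
$k_j'\ne0$, this holds because $\Omega\to\sum k_j'\lambda_j\ne0$. Otherwise
the mean square of the time average over $V_0,V_1$ is
\[
\int_0^1\!\!\int_0^1\E_{V_0,V_1}\,e^{i\Omega T(\zeta-\zeta')}\,
d\zeta\,d\zeta',
\]
which tends to zero by Eq.~(\ref{phases}). Along a subsequence these
countably many limits hold almost surely. By Weyl's criterion, all the
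$\varphi_j$ and the open $\theta_j$ become jointly uniform in time.

Equation (\ref{evolution}) with these independent phases, and with
$\theta_j=0$ for closed doublets, is therefore the limit law of the whole
wave function in a single sample. In particular, the phases spend a
nonvanishing fraction of the time in any neighborhood of the point where
$\varphi_j=0$ and the open $\theta_j=\pi/2$. At that point both sums in
Eq.~(\ref{PF}) equal $W(s)$, and they never exceed $W(s)+o(1)$. This proves
Eq.~(\ref{best}).

The same law gives the averages over the window $[0,T]$,
\begin{equation}
\overline{P}\longrightarrow\frac12W(s),\qquad
\overline{F^2}\longrightarrow\frac12\sum_{\gamma_j<s}w_j^2 .
\end{equation}
For a $\delta$-excitation, $F^2=|\psi_t(-n)|^2$ and $w_j=u_j(0)^2$. The mean
height of the mirror peak is thus half of an inverse participation sum,
which is small when many doublets share the weight. A low peak at typical
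times is compatible with complete restoration at special ones.

Equation (\ref{law}) also yields an exact transport law. Let $N=\infty$ and
fill the sites $x\ge1$ with noninteracting fermions. The mean number found
later at $x<0$ is $Q(t)=\sum_{n\ge1}\E P_n(t)$, where $P_n$ refers to the
initial state $|n\rangle$. Without symmetry $Q$ is bounded, by (I). With
symmetry,
\begin{equation}
\label{charge}
\lim_{t\to\infty}\frac{Q(t)}{\ln t}=\frac14\int l(E)\,\nu(dE).
\end{equation}
To see this, compare $H$ with its restriction $h_1$ to $x\ge1$. Duhamel's
formula gives
$P_n(t)^{1/2}\le\int_0^t|\langle1|e^{-it'h_1}|n\rangle|\,dt'$, and so
$\E P_n(t)\le\min(1,Cte^{-cn})$ by (I). This bound justifies dominated
convergence in
\[
\frac{Q(t)}{\ln t}=\int_0^\infty\E P_{\lceil\zeta\ln t\rceil}(t)\,d\zeta .
\]
By Eq.~(\ref{law}), the integrand tends to $\frac12\nu\{\gamma<1/(2\zeta)\}$
for almost every $\zeta$. Integration gives Eq.~(\ref{charge}).

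The communication scheme of Ref.~[\onlinecite{Diez}] relies on two
identical random elements, so it matters how accurately they must match.
Take $2n\le N\le n^2$ and let $H'$ have the potential
$V_{-x}=V_x+\delta\eta_x$ for $x\ge1$. The $\eta_x$ are independent of each
other and of $v,V_0,V_1$, with a common bounded density of compact support.
Let $\delta=e^{-2rn}$ with $r$ regular. For the evolution under $H'$ we claim
\begin{equation}
\label{mismatch}
\sup_{0\le t\le e^{2sn}}F(t)\longrightarrow W(\min\{r,s\})
\quad\mbox{in probability},
\end{equation}
and the same for $P$. Here $s$ is regular or infinite, so the statement
covers all times.

The evolution operators of $H$ and $H'$ differ by at most $C\delta t$. For
$s<r$, Eq.~(\ref{mismatch}) therefore follows from Eq.~(\ref{best}). For
$s\ge r$ the same argument gives the lower bound $W(s')$ for each regular
$s'<r$, and $W(s')\to W(r)$ as $s'\uparrow r$.

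For the upper bound, consider a doublet with $\gamma_j>r$, and let $\Pi$
project on its two states $\Psi_\pm$. The rest of the spectrum of $H$ is at
least $g^4$ away from $e_j$, while $\delta\ll g^4$. So $H'$ has exactly two
eigenvalues $E'$ within $g^4/2$ of $e_j$. Projecting the eigenvalue
equation, we find that their normalized eigenfunctions obey
\[
(1-\Pi)\Psi'=O(\delta/g^4),\qquad \Pi(H'-E')\Pi\Psi'=O(\delta^2/g^4).
\]
In the basis $(\Psi_+\pm\Psi_-)/\sqrt2$, Eq.~(\ref{states}) gives
\begin{equation}
\frac{\Pi(H'-\bar E_j)\Pi}{\delta}=
\begin{pmatrix}0&0\\0&\kappa\end{pmatrix}
+O\Big(\frac{|\Delta_j|}{\delta}+\frac{\sqrt{a_j}}{g^2}\Big),\qquad
\kappa=\sum_x\eta_x\chi_j(x)^2 .
\end{equation}
The error is exponentially small by Eq.~(\ref{rate}). Since $\eta_n$ has a
bounded density and $\chi_j(n)^2\to u_j(0)^2>0$, we have $|\kappa|\ge1/n$
with probability tending to one. Each of the two eigenfunctions is then, up
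to a phase, within $o(1)$ of $\hat u_j$ or of $R\hat u_j$. By orthogonality
there is one of each kind. Both $\hat u_j$ and $R\hat u_j$ are thus
stationary up to $o(1)$, uniformly in time.

Split $f=f_<+f_>$ according to whether $\gamma_j<r$ or $\gamma_j>r$. Up to
$o(1)$, the part $\hat f_>$ stays at $x>0$ forever, and the part $\hat f_<$
never acquires an overlap with $R\hat f_>$. Hence $P$ and $F$ are at most
$\|f_<\|^2+o(1)=W(r)+o(1)$. This proves Eq.~(\ref{mismatch}).

These results fix the cost of hiding a signal. The amplitude of a doublet at
the mirror is $\varepsilon=e^{-n\gamma_j+o(n)}$. On the exponential scale,
recovering this component takes a time $\varepsilon^{-2}$ and requires the
two halves to agree within $\varepsilon^2$. Both exponents are sharp.

In conclusion, symmetry-induced tunnelling of an arbitrary packet is governed
by the distribution $W(s)$ of the Lyapunov exponent over its spectral
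components. By the time $e^{2sn}$ the open doublets carry, on average, half
of their weight across the mirror. At suitable moments they carry all of it,
with the correct relative phases. The results are asymptotic in $n$ at fixed
disorder and are proved for the Schr\"odinger dynamics with independent site
energies. The correlated potentials and the circuit equation that also
appear in Ref.~[\onlinecite{Diez}] are not treated here.

\end{document}
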